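\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\al}{\bar{\alpha}}
\newcommand{\be}{\bar{\beta}}
\newcommand{\ds}{d_{\Sigma}}
\newcommand{\Dl}{\underline{D}_K}
\newcommand{\Du}{\overline{D}_K}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Performance vs. Feedback Tradeoff for the MISO Broadcast Channel with Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

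\begin{abstract}
For the $K$-user MISO broadcast channel with imperfect current and imperfect delayed channel state information at the transmitter (CSIT), we determine how much CSIT a given number of sum degrees of freedom (DoF) requires. Let $\cA$ and $\cB$ be the time averages of the current and delayed quality exponents, summed over the users. Under fast Rayleigh fading, the sum DoF is at most $\cA+D$, where $D\ln D=\cB-\cA$. This holds for every feedback schedule and every code, and it is the best possible bound for all $\cA\le\cB$: a scheme based on polynomial evaluation approaches it as the number of users grows.

For fixed $K$, at least $K$ antennas, and users of equal CSIT quality, our bounds coincide in two ranges. Elsewhere they differ by a factor that is at most $7/6$ and tends to one. When the feedback schedule can be chosen, we find the entire tradeoff for three users and, for every $K$, the least delayed CSIT that performs as well as perfect delayed CSIT. For two users this least amount is the threshold of Chen and Elia.
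\end{abstract}

\section{Introduction}

\subsection{Channel model}
A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K\ge2$ single-antenna users. In this multiple-input single-output broadcast channel (MISO BC), user $k$ receives
\[
y_{k,t}=\bs h_{k,t}^\T\bs x_t+z_{k,t},\qquad t=1,\dots,n,
\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and $\sum_t\E\|\bs x_t\|^2\le nP$. With $C_\Sigma(P)$ the sum capacity, the sum DoF is $\ds=\limsup_{P\to\infty}C_\Sigma(P)/\log P$. All our inner bounds also hold for the lower limit.

\subsection{Channel process and feedback process}
A feedback process is specified by deterministic current and delayed quality exponents $0\le\alpha_t^{(k)}\le\beta_t^{(k)}\le1$. The channel is
\[
\bs h_{k,t}=\check{\bs h}_{k,t}+\ddot{\bs h}_{k,t},\qquad \check{\bs h}_{k,t}=\hat{\bs h}_{k,t}+\bs e_{k,t}.
\]
All entries of all the vectors $\hat{\bs h}_{k,t},\bs e_{k,t},\ddot{\bs h}_{k,t}$ are independent circular Gaussians, with respective variances
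\[
1-P^{-\alpha_t^{(k)}},\qquad P^{-\alpha_t^{(k)}}-P^{-\beta_t^{(k)}},\qquad P^{-\beta_t^{(k)}}.
\]
The transmitter obtains the current estimate $\hat{\bs h}_{k,t}$ at time $t$, and the delayed estimate $\check{\bs h}_{k,t}$ at time $t+\eta$, for a fixed $\eta\ge1$. The receivers know all channels and estimates. We assume that the averages
\[
\al=\lim_{n\to\infty}\frac1{nK}\sum_{k,\,t\le n}\alpha_t^{(k)},\qquad
\be=\lim_{n\to\infty}\frac1{nK}\sum_{k,\,t\le n}\beta_t^{(k)}
\]
exist. As in \cite{CYE}, we measure the cost of feedback by summing over the users: $\cA=K\al$ is the cost of the timely feedback, and $\cB=K\be$ is the cost of all feedback.

\subsection{Notation, conventions and assumptions}
A process is \emph{symmetric} if at each time all users have the same exponents; these may vary in time. We write $\Hn_K=\sum_{k=1}^K1/k$. The symbol $\log$ has base 2, $(x)^+=\max\{x,0\}$, $\log^+x=(\log x)^+$, and $\Zi$ denotes the Gaussian integers.

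The model is the fast-fading case of \cite{CE}, extended to $K$ users. Some restriction on temporal correlation is needed for our outer bound, since staggered block fading allows $4/3$ sum DoF without any CSIT \cite{Jafar}. The outer bound does let the transmitter know every $\hat{\bs h}_{k,t}$ in advance and every $\check{\bs h}_{k,t}$ at time $t+1$. It therefore covers predicted and gradually refined versions of these estimates.

\subsection{Prior work}
Maddah-Ali and Tse (MAT) \cite{MAT} showed that perfect delayed CSIT gives $K/\Hn_K$ sum DoF when $M\ge K$. For two users, imperfect current CSIT was added in \cite{YKGY,GJ}, and CSIT that alternates between perfect, delayed and absent was treated in \cite{TJSP}. Chen and Elia \cite{CE} allowed arbitrary exponent sequences and found the two-user DoF region when delayed CSIT is good enough. For users with equal averages, their theorem gives $\ds=(4+2\al)/3$ whenever $\be\ge(1+2\al)/3$. Below this threshold they achieved $1+\be$.

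The aligned image sets argument of Davoodi and Jafar \cite{DJ}, applied with the delayed estimates granted in advance, gives $\ds\le1+(K-1)\beta$ for constant exponents. This is tight for two users below the threshold, and for $K$ users when $\beta=\alpha$. At the opposite extreme $\beta=1$, de Kerret et al.\ \cite{KGZE} achieved the outer bound $K\alpha+(1-\alpha)K/\Hn_K$ of \cite{KYG,CYE}.

Between these extremes, much less was known for $K\ge3$. Achievable tradeoffs appear in \cite{XAJ,CYE}. The closest work is by Rassouli, Hao and Clerckx \cite{RHC}, who stated the two outer bounds above for alternating CSIT. They counted the feedback used by the MAT scheme, and showed that the DoF region can depend on more than the marginal CSIT frequencies. Linear schemes under fixed heterogeneous CSIT were studied in \cite{LTA}. With many users and no current CSIT, the two known outer bounds leave open the possibility that $d$ sum DoF cost only $d-1$. We show that the cost is $d\ln d$.

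\subsection{Structure of paper}
Section~\ref{sec:main} states an inner bound and an outer bound, and deduces the main theorem and the results for fixed $K$. Section~\ref{sec:scheme} describes the schemes, and Section~\ref{sec:concl} concludes. The appendices prove the outer bound, complete the analysis of the schemes, and examine the gap between the bounds. The questions answered include the following.
\begin{itemize}
\item What is the largest sum DoF that a given feedback cost allows? (Theorem~\ref{thm:main})
\item When is delayed CSIT worth as much as current CSIT? (Theorem~\ref{thm:fixed})
\item How little delayed CSIT can replace perfect delayed CSIT? (Corollary~\ref{cor:thr})
\item Is constant quality the best use of a given average? (Proposition~\ref{prop:strict})
\end{itemize}

\section{Sum DoF of the $K$-user MISO BC}\label{sec:main}
Define
\begin{align}
\Dl&=K\min_{x\in[1,K]}\frac{\be-\al+(1-\be)/x}{1+\ln K-\ln x},\label{eq:Dl}\\
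\Du&=K\min_{j\in\{1,\dots,K\}}\frac{\be-\al+(1-\be)/j}{1+\Hn_K-\Hn_j}.\label{eq:Du}
\end{align}
The inner bound is proved in Section~\ref{sec:scheme}.

\begin{proposition}\label{prop:inner}
If $M\ge K$, every symmetric process has $\ds\ge K\al+\Dl$.
\end{proposition}

The outer bound is proved in Section~\ref{sec:outer}. Its terms $j=1$ and $j=K$ are the two known bounds.

\begin{lemma}\label{lem:outer}
For every $M$, every feedback process has $\ds\le K\al+\Du$.
\end{lemma}

Together they give the main result.

\begin{theorem}\label{thm:main}
Let $0\le\cA\le\cB$, and let $D\ge1$ solve
\[
D\ln D=\cB-\cA.
\]
For all $K$ and $M$, every feedback process with costs $\cA,\cB$ has
\[
\ds\le\cA+D.
\]
If the process is symmetric and $M\ge K$, then
\[
\ds\ge\cA+(1-\cB/K)D.
\]
Hence the supremum of $\ds$ over all networks and feedback processes with these costs is exactly $\cA+D$. It is approached by the constant exponents $\cA/K,\cB/K$ as $K\to\infty$.
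\end{theorem}
\begin{IEEEproof}
Add users with zero rates and zero exponents until there are $K'$ users. The costs do not change. Apply Lemma~\ref{lem:outer} with $j=\lceil K'/D\rceil$ and let $K'\to\infty$, to obtain
\[
\ds\le\cA+\frac{\cB-\cA+D}{1+\ln D}=\cA+D.
\]
For the inner bound, put $y=K/x$ in \eqref{eq:Dl}. Since $y\ge D+D\ln(y/D)$,
\[
\frac{D\ln D+(1-\be)y}{1+\ln y}\ge(1-\be)\frac{D\ln D+y}{1+\ln y}\ge(1-\be)D.
\]
Proposition~\ref{prop:inner} completes the proof.
\end{IEEEproof}

\subsubsection{A fixed number of users}
The two bounds are also close for each $K$.

\begin{theorem}\label{thm:fixed}
Let $M\ge K$ and let the process be symmetric.

(a) With $\theta_K=1+\min\{1/6,\,1/(2\Hn_K)\}$,
\[
\Du/\theta_K\le\ds-K\al\le\Du.
\]

(b) Let $\al<1$ and $\tau=(\be-\al)/(1-\al)$. Then $\ds=K\al+\Du$ whenever
\[
\tau\le\frac{K}{K(K-1)^2+1}\qquad\text{or}\qquad\tau\ge\frac{\Hn_{K-1}}{\Hn_K}.
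\]
In particular, $\ds=1+(K-1)\be$ for $\tau\le1/(K^2-K+1)$.
\end{theorem}

Part (a) is proved in Section~\ref{sec:ratio}, and part (b) in Section~\ref{sec:examples}. In the last range of (b), the delay of the feedback costs nothing. For fixed $\al<\be$ and large $K$, part (a) gives $\ds=K\al+(1+o(1))(\be-\al)K/\ln K$.

\subsubsection{Imperfect vs.\ perfect delayed CSIT}
For $M\ge K$, let $d_K^*(\al,\be)$ be the supremum of $\ds$ over all processes with averages $\al,\be$.

\begin{corollary}[Least sufficient delayed CSIT]\label{cor:thr}
The value $d_K^*(\al,\be)$ equals $K\al+(1-\al)K/\Hn_K$, its value under perfect delayed CSIT, if and only if
\begin{equation}\label{eq:thr}
\be\ge1-\frac{1-\al}{\Hn_K}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
If \eqref{eq:thr} fails, the term $j=2$ of \eqref{eq:Du} is smaller than the term $j=1$. Sufficiency is the count made in \cite{RHC}. Set all exponents to one in a fraction $\al$ of the slots, and zero-force there. Run the MAT scheme in the other slots. Its phase $a$ takes a fraction $1/(a\Hn_K)$ of them and needs delayed CSIT from $K-a$ users. Thus the fraction of user-slot pairs that need no feedback is
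\[
(1-\al)\sum_{a=1}^K\frac1{a\Hn_K}\cdot\frac aK=\frac{1-\al}{\Hn_K}.
\]
Any further feedback can be ignored.
\end{IEEEproof}

For $K=2$, condition \eqref{eq:thr} is the threshold $(1+2\al)/3$ of \cite{CE}.

\subsubsection{Three users}
For $K=3$ the outer bound gives the entire tradeoff.

\begin{corollary}[Three-user tradeoff]\label{cor:three}
For all $0\le\al\le\be\le1$,
\[
d_3^*(\al,\be)=\min\Bigl\{1+2\be,\ \frac{9+6\al+9\be}{8},\ \frac{18+15\al}{11}\Bigr\}.
\]
\end{corollary}
\begin{IEEEproof}
These are the terms $j=3,2,1$ of Lemma~\ref{lem:outer}. If $\al=1$, zero forcing attains them. Otherwise they are attained for $\tau\le3/13$ by Theorem~\ref{thm:fixed}(b), and for $\tau\ge5/11$ by Corollary~\ref{cor:thr}. The middle term is tight at both of these endpoints, so time sharing between the two processes attains it in between.
\end{IEEEproof}

\begin{example}
Without current CSIT, the least cost of $4/3$ sum DoF is $2/3$ with two users and $5/9$ with three. With many users it tends to $\frac43\ln\frac43\approx0.384$.
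\end{example}

In view of \cite{CE}, one might hope that every symmetric process attains Lemma~\ref{lem:outer}. Section~\ref{sec:strict} disproves this.

\begin{proposition}\label{prop:strict}
Let $K=3$, $\alpha_t^{(k)}=0$ and $\beta_t^{(k)}=5/11$ for all $k,t$. Then $\ds<18/11=d_3^*(0,5/11)$.
\end{proposition}

\section{Encoding-decoding schemes}\label{sec:scheme}

\subsection{Reduction to two operations}
We describe the schemes through two noiseless operations on complex symbols.
\begin{itemize}
\item A \emph{broadcast} gives one symbol to all users.
\item A \emph{mixing} takes a vector $\bs X\in\C^{Km}$ and lasts $m$ slots. Afterwards all nodes learn an invertible matrix $\bs\Gamma$, which they cannot choose and which does not depend on $\bs X$. The vector $\bs\Gamma\bs X$ consists of $K$ blocks of length $m$, and user $k$ learns block $k$.
\end{itemize}
An \emph{ideal scheme} is a finite linear procedure that uses these operations to deliver data symbols to their users. We require the coefficients used by all nodes to be $(\log P)^{O(1)}$ whenever the norms of the matrices $\bs\Gamma^{\pm1}$ are. This is automatic if the coefficients are fixed polynomials in the entries of those matrices. A randomized scheme may violate the requirement with probability $o(1)$, independently from run to run.

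The \emph{load} $(\mu,\rho)$ of a scheme counts its mixing slots and its broadcasts per data symbol. A load is \emph{attainable} if it is a limit of loads of schemes with $m\to\infty$. Running schemes side by side shows that the attainable loads form a convex set. Broadcasting the data has load $(0,1)$. The next lemma is proved in Section~\ref{sec:details}.

\begin{lemma}\label{lem:transfer}
For $M\ge K$, a symmetric process, and an attainable load with $\mu>0$,
\[
\ds\ge K\al+\min\Bigl\{\frac{\be-\al}{\mu},\ \frac{1-\al}{\mu+\rho}\Bigr\}.
\]
The same holds for the load $(0,1)$, with the first term of the minimum omitted.
\end{lemma}

\subsection{Polynomial scheme: encoding}
In the MAT scheme, a growing set of users comes to want the same symbol. Here they come to want different evaluations of the same polynomial, that is, different coordinates of a Reed--Solomon codeword.

Fix integers $1\le p<q$. All polynomials have degree less than $p$. A \emph{type of order $a$} is a pair $(C,f)$, where $C\subseteq\{1,\dots,q\}$ has size $a$ and $f:C\to\{1,\dots,K\}$ is any map. A polynomial $g$ of type $(C,f)$ is \emph{delivered} when user $f(c)$ knows $g(c)$ for every $c\in C$.

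Phase $a$, for $a=p,\dots,q$, starts with $N_a$ polynomials, equally many of each type of order $a$. We take $N_p$ divisible enough for all the divisions below. Each polynomial of phase $p$ interpolates $p$ fresh data symbols, with $g(c)$ intended for user $f(c)$. Phase $a<q$ has two steps.

\paragraph{Mixing at a new point}
Divide the polynomials of type $(C,f)$ equally among the points $c\notin C$, and then into batches of $Km$. For a batch $\bs g$ assigned to $c$, mix the vector $\bs g(c)$. The transmitter then forms the vector of polynomials $\bs\Gamma\bs g$. User $k$ knows the value at $c$ of each polynomial in block $k$. Give these $m$ polynomials the \emph{mark} $c$, and the type obtained from $(C,f)$ by adjoining $c\mapsto k$.

\paragraph{Taking differences}
Every combination of a type $(C',f')$ of order $a+1$ and a mark $c\in C'$ now has equally many polynomials. Group the polynomials of this type into tuples $(g_c)_{c\in C'}$, with one of each mark. Fix $c_0\in C'$ and pass the $a$ differences $g_c-g_{c_0}$, $c\ne c_0$, to phase $a+1$ with type $(C',f')$. This step is modeled on \cite{MAT}.

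In phase $q$, broadcast the $p$ coefficients of each remaining polynomial.

\subsection{Polynomial scheme: decoding}
The polynomials of phase $q$ are delivered. Suppose that those of phase $a+1$ are delivered, and consider a tuple $(g_c)_{c\in C'}$. User $f'(c)$ knows $g_c(c)$ and the values at $c$ of all the differences. It therefore knows the value at $c$ of every member of the tuple. So all marked polynomials of phase $a$ are delivered.

Now take a batch $\bs g$ of type $(C,f)$ and a point $c'\in C$. Every entry of $\bs\Gamma\bs g$ has a type that extends $(C,f)$. Hence user $f(c')$ knows the whole vector $\bs\Gamma\bs g(c')$, and it inverts $\bs\Gamma$. The polynomials of phase $a$ are thus delivered, and by induction so are the data.

\subsection{Calculating the achieved DoF}
There are $pN_p$ data symbols. Since $N_{a+1}=aN_a/(a+1)$, we have $N_a=pN_p/a$. Phase $a<q$ takes $N_a/K$ mixing slots, and phase $q$ takes $pN_q$ broadcasts. Therefore
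\[
\mu=\frac1K\sum_{a=p}^{q-1}\frac1a,\qquad\rho=\frac pq.
\]
Letting $p,q\to\infty$ shows that $\bigl(\frac1K\ln\frac Kx,\frac xK\bigr)$ is attainable for every $x\in[1,K]$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:inner}]
Let $d=\Dl/K$. If $d=0$, use the load $(0,1)$. Otherwise, by Lemma~\ref{lem:transfer}, we need an $x\in[1,K]$ with
\[
d\ln(K/x)\le\be-\al,\qquad d\ln(K/x)+dx\le1-\al.
\]
By definition, $d+d\ln(K/x)\le\be-\al+(1-\be)/x$ on $[1,K]$. This gives both inequalities at $x=(1-\be)/d$ if that point lies in $[1,K]$, and at $x=1$ if $1-\be<d$. If $1-\be>Kd$, both hold at $x=K$.
\end{IEEEproof}

\subsection{Schemes that meet the outer bound}\label{sec:examples}

\paragraph{Superposing all users}
Let $\bs w_k\in\C^{Km}$ be data for user $k$. Mix $\sum_k\bs w_k$, as in the two-user scheme of \cite{YKGY}, and broadcast block $i$ of $\bs\Gamma\bs w_k$ for all $i\ne k$. User $k$ cancels the interference from its own observation, and then has all of $\bs\Gamma\bs w_k$. The load is
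\begin{equation}\label{eq:loadA}
\Bigl(\frac1{K^2},\ \frac{K-1}K\Bigr).
\end{equation}

\paragraph{Superposing all users but one}
Here we borrow the subset pattern of coded caching \cite{MN}. For $l=1,\dots,K$, mix $\sum_{k\ne l}\bs w_{l,k}$, where $\bs w_{l,k}\in\C^{Km}$ is data for user $k$. Call the resulting matrix $\bs\Gamma_l$. Broadcast block $i$ of $\bs\Gamma_l\bs w_{l,k}$ for all distinct $i,k,l$. As before, user $k$ obtains block $k$ of this vector. It lacks only block $l$, which we call $\bs c_{l,k}$.

Put $\bs c_{l,l}=-\sum_{k\ne l}\bs c_{l,k}$, which user $l$ knows from mixing $l$. The differences $\bs c_{l,k}-\bs c_{1,k}$ sum to zero over $k$, so broadcasting $(K-1)^2$ blocks reveals all of them. From these and $\bs c_{k,k}$, user $k$ recovers every $\bs c_{l,k}$. In total, $K^2(K-1)$ data blocks take $K$ mixings and $K(K-1)(K-2)+(K-1)^2$ broadcast blocks. The load is
\begin{equation}\label{eq:loadB}
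\Bigl(\frac1{K(K-1)},\ \frac{K^2-K-1}{K^2}\Bigr).
\end{equation}

\paragraph{The MAT scheme}
Phase $a<K$ of \cite{MAT} sends $K-a+1$ symbols per slot to a set $S$ of $a$ users, and later phases give these users what the others overheard. To run it with mixings, collect $(K-a+1)m$ such symbols in $\bs w$ and mix $\bs G\bs w$, where $\bs G$ is a standard Gaussian matrix drawn with the code. User $k\in S$ eventually has the blocks of $\bs\Gamma\bs G\bs w$ indexed by $\{k\}\cup S^c$.

By unitary invariance, the matrix of this square system is $\bs R\bs G'$, where $\|\bs R^{-1}\|\le\|\bs\Gamma^{-1}\|$ and $\bs G'$ is square standard Gaussian. So this is a randomized ideal scheme. Phase $a$ takes $1/(Ka)$ slots per data symbol, and phase $K$ consists of broadcasts. The load is
\begin{equation}\label{eq:loadM}
\Bigl(\frac{\Hn_{K-1}}K,\ \frac1{K^2}\Bigr).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:fixed}(b)]
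If $\mu/(\mu+\rho)=\tau$, Lemma~\ref{lem:transfer} meets term $j$ of \eqref{eq:Du} exactly when
\[
K(\mu+\rho/j)=1+\Hn_K-\Hn_j.
\]
This holds with $j=K$ on the segment from $(0,1)$ to \eqref{eq:loadA}, and with $j=K-1$ on the segment from \eqref{eq:loadA} to \eqref{eq:loadB}. Along these segments $\mu/(\mu+\rho)$ runs from $0$, through $1/(K^2-K+1)$, to $K/(K(K-1)^2+1)$. For $\tau\ge\Hn_{K-1}/\Hn_K$, the load \eqref{eq:loadM} meets term $j=1$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
With an unrestricted number of users, the tradeoff between sum DoF and CSIT cost is now exact. Each unit of current CSIT adds one DoF, and the remaining $D$ DoF cost $D\ln D$ in delayed CSIT. For fixed $K\ge4$, the exact tradeoff between the low range of Theorem~\ref{thm:fixed}(b) and the threshold \eqref{eq:thr} remains open. So does the exact sum DoF at intermediate constant quality for $K\ge3$, where Proposition~\ref{prop:strict} shows that the averages do not tell the whole story. We have not determined the full $K$-user DoF region.

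\section{Appendix - Proof of the outer bound}\label{sec:outer}
We first show that each receiver can discard the part of its signal that is masked by the error of the delayed estimate. We then compare what different sets of receivers know about the input. The comparison uses conditionally independent copies, a device from \cite{ZY}.

Fix a large $P$ and a reliable code of large length $n$, with rates $R_k$ and sum rate $R_\Sigma$. Let $W=(W_1,\dots,W_K)$ and $W_S=(W_k)_{k\in S}$. Let $\check\Omega$ consist of all estimates, and $\Omega$ of all estimates and channels. The codeword $\bs x$ is a function of $(W,\check\Omega)$. The symbol $\epsilon$ stands for any term $O(n\log\log P)$, with constants depending only on $K$ and $M$. For a random sequence $\xi$, write $\av\xi=\sum_t\E\xi_t$.

\subsection{Levels, replicas and collisions}
A \emph{level sequence} is a random sequence $v$ of nonnegative integers with $\av v=O(n\log P)$. Since $H(v_t)\le\log(1+\E v_t)+\log e$, concavity gives $H(v)\le\epsilon$. A level sequence can therefore be revealed at cost $\epsilon$.

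For $\bs a_t\in\C^N$, let $[\bs a]_v$ record $v$ and, for each $t$, the cell containing $\bs a_t$ in the cubic grid of side $2^{v_t/2}$. Let $\lambda(\bs a)$ be the sequence $\lceil\log(1+\|\bs a_t\|^2)\rceil$.

Suppose that $U$ determines points $\bs a'_t$ with $\|\bs a_t-\bs a'_t\|^2\le\gamma_t2^{v_t+v'_t}$, where $v,v'$ are level sequences and $\E\gamma_t=O(1)$. Then
\begin{equation}\label{eq:count}
H([\bs a]_v\mid U)\le N\av{v'}+\epsilon.
\end{equation}
Indeed, once $v$, $v'$ and the integers $\lceil\log(1+\gamma_t)\rceil$ are revealed, cell $t$ has $O((1+\gamma_t)^N2^{Nv'_t})$ possible values. We also use the elementary inequality
\begin{equation}\label{eq:common}
H(T\mid U)\le I(W;W'\mid U)+H(T\mid W,U)+H(T\mid W',U).
\end{equation}

For a discrete $U$, a \emph{replica of $W$ given $U$} is a fresh sample $W'$ from the law of $W$ given $(U,\Omega)$. Thus $(W',U,\Omega)$ and $(W,U,\Omega)$ have the same law, and $W,W'$ are independent given $(U,\Omega)$. Let $\bs\Delta=\bs x-\bs x'$ be the difference of their codewords. The power constraint and Jensen's inequality give $\av{\lambda(\bs\Delta)}\le n\log P+O(n)$. By \eqref{eq:count}, either codeword determines $[\bs x]_{\lambda(\bs\Delta)}$ up to $\epsilon$ bits. Hence \eqref{eq:common} gives
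\begin{equation}\label{eq:locate}
H([\bs x]_{\lambda(\bs\Delta)}\mid U,\Omega)\le\epsilon.
\end{equation}
If $U$ includes $W_S$, and $\Omega_0$ is either empty or $\check\Omega$, then
\begin{equation}\label{eq:replica}
I(W;W'\mid W_S,\Omega_0)+I(W,W';\Omega\mid\Omega_0)=I(W;W'\mid W_S,\Omega)\le H(U\mid W_S,\Omega).
\end{equation}
For the equality, expand $I(W';W,\Omega\mid W_S,\Omega_0)$ in two ways. Here $W'_S=W_S$, and each of $W,W'$ is separately independent of $\Omega$. The inequality is data processing.

The next lemma is a mutual-information form of the alignment estimate in \cite{DJ}.

\begin{lemma}\label{lem:coll}
Let $\bs W$ be a list of message tuples, each uniform and separately independent of $\Omega$. For each $k$, let $\bs\Delta_k$ be the difference of two of their codewords. Then
\[
I(\bs W;\Omega)\ge\sum_{k,t}\E\log^+\frac{P^{-\alpha_t^{(k)}}\|\bs\Delta_{k,t}\|^2}{1+|\bs h_{k,t}^\T\bs\Delta_{k,t}|^2}-\epsilon.
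\]
The same bound holds for $I(\bs W;\Omega\mid\check\Omega)$ with $\beta$ in place of $\alpha$.
\end{lemma}
\begin{IEEEproof}
Order the pairs $(t,k)$ lexicographically. Let $\mathcal F_{t,k}$ contain all current estimates, together with the channels and delayed estimates of earlier pairs. By the chain rule,
\[
I(\bs W;\Omega)\ge\sum_{t,k}I(\bs W;\bs h_{k,t}\mid\mathcal F_{t,k}).
\]
Each term is the relative entropy of the true law with respect to the law in which $\bs h_{k,t}$ is redrawn given $\mathcal F_{t,k}$. By causality, $(\bs W,\mathcal F_{t,k})$ determines $\bs\Delta_{k,t}$. Given these variables, the redrawn $\zeta=\bs h_{k,t}^\T\bs\Delta_{k,t}$ is Gaussian with variance $s=P^{-\alpha_t^{(k)}}\|\bs\Delta_{k,t}\|^2$. Its density is at most $1/(\pi s)$ if $s>0$. So $\phi=\max\{1,s/(1+|\zeta|^2)\}$ has conditional mean at most
\[
1+\int_{|\zeta|^2\le s}\frac{d^2\zeta}{\pi(1+|\zeta|^2)}=1+\ln(1+s)
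\]
under the redrawn law. By the variational inequality for relative entropy, the term is at least $\E\log\phi-\E\log(1+\ln(1+s))$, with expectations under the true law. The subtracted quantities sum to at most $\epsilon$, by Jensen's inequality and the power constraint.

For the second bound, include all of $\check\Omega$ in $\mathcal F_{t,k}$.
\end{IEEEproof}

\subsection{The useful part of a received signal}

\begin{lemma}\label{lem:useful}
For each user $k$ there are a level sequence $v_k$ and a discrete variable $Q_k$ with the following properties.
\begin{enumerate}
\item $Q_k$ is a function of $(W,\Omega,v_k)$. It includes $W_k$, the truncated output $Y_k=[\bs h_k^\T\bs x]_{v_k}$, and the coarse input $[P^{-\beta^{(k)}/2}\bs x]_{v_k}$.
\item $H(Q_k\mid Y_k,\Omega)\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We drop the index $k$ except in $W_k$. Let $\bar y=[\bs h^\T\bs x]_0$. Since $y_t$ is within mean square distance 3 of a point determined by $\bar y$, we have $I(W_k;y\mid\bar y,\Omega)\le n\log3$. Fano's inequality then gives $H(W_k\mid\bar y,\Omega)\le\epsilon$.

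Let $W'$ be a replica given $(W_k,\bar y)$, so that $|\bs h_t^\T\bs\Delta_t|^2\le2$. Put
\[
\sigma_t=P^{-\beta_t/2},\quad v=\lambda(\sigma\bs\Delta),\quad
\bs u_t=(\check{\bs h}_t^\T\bs x_t,\ \sigma_t\bs x_t),\quad T=[\bs u]_v,\quad Q=(W_k,T,Y).
\]
Property 1 holds. The sequence $\bs u$ is a function of $(W,\check\Omega)$, and $\bs h_t^\T\bs x_t=(1,\bs g_t^\T)\bs u_t$ with $\bs g_t=\ddot{\bs h}_t/\sigma_t$ standard Gaussian. If $\bs u'$ corresponds to $W'$, it follows that $\|\bs u_t-\bs u'_t\|^2=O((1+\|\bs g_t\|^2)2^{v_t})$. By \eqref{eq:count},
\begin{equation}\label{eq:small}
H(T\mid W,\check\Omega),\quad H(T\mid W',\check\Omega),\quad H(Y\mid T,\Omega),\quad H(Y\mid\bar y)\ \le\ \epsilon.
\end{equation}
Inequality \eqref{eq:common} now gives $H(T\mid W_k,\bar y,\Omega)\le\epsilon$, and hence
\begin{equation}\label{eq:Qy}
H(Q\mid\bar y,\Omega)\le\epsilon.
\end{equation}
It also gives $H(T\mid W_k,\check\Omega)\le I(W;W'\mid W_k,\check\Omega)+\epsilon$. Lemma~\ref{lem:coll} gives $\av v\le I(W,W';\Omega\mid\check\Omega)+\epsilon$. Adding the last two bounds, and using \eqref{eq:replica} and \eqref{eq:small}, we obtain
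\[
H(Q\mid W_k,\Omega)+\av v\le H(\bar y\mid W_k,\Omega)+\epsilon.
\]
Thus $H(\bar y\mid Q,\Omega)\ge\av v-\epsilon$. On the other hand, $H(\bar y\mid Y,\Omega)\le\av v+\epsilon$ by \eqref{eq:count}. Therefore $I(Q;\bar y\mid Y,\Omega)\le\epsilon$, which together with \eqref{eq:Qy} proves property 2.
\end{IEEEproof}

\subsection{Sets of receivers}
Generate the $v_k$ independently given $(W,\Omega)$, and write $Q_S=(Q_k)_{k\in S}$. By property 1, if two codewords are consistent with the same $Q_k$, their difference satisfies
\begin{equation}\label{eq:share}
|\bs h_{k,t}^\T\bs\Delta_t|^2\le2^{v_{k,t}+1},\qquad
\lambda(\bs\Delta)_t\le v_{k,t}+\beta_t^{(k)}\log P+c,
\end{equation}
where $c=1+\log(1+2M)$. For every set $S$, including the empty set, take a replica $W^S$ given $Q_S$, with codeword difference $\bs\Delta^S$. Define
\[
\ell_t(S)=\min_{S'\subseteq S}\lambda(\bs\Delta^{S'})_t.
\]
This is nonincreasing in $S$. Moreover $\av{\ell(\emptyset)}\le n\log P+O(n)$, and
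\begin{equation}\label{eq:cap}
\ell_t(S)\le v_{k,t}+\beta_t^{(k)}\log P+c\qquad(k\in S).
\end{equation}
By \eqref{eq:locate}, applied to each $S'\subseteq S$, the pair $(Q_S,\Omega)$ and $\epsilon$ further bits locate each $\bs x_t$ within squared distance $O(2^{\ell_t(S)})$. Apply \eqref{eq:count} to the scalar sequence $\bs h_k^\T\bs x$, and then property 2, to get
\begin{equation}\label{eq:up}
H(Q_k\mid Q_S,\Omega)\le\av{(\ell(S)-v_k)^+}+\epsilon.
\end{equation}
In the other direction, \eqref{eq:replica} gives $H(Q_S\mid W_S,\Omega)\ge I(W,W^S;\Omega)$. Lemma~\ref{lem:coll} and \eqref{eq:share} then yield
\begin{equation}\label{eq:low}
H(Q_S\mid W_S,\Omega)\ge\sum_{k\in S}\av{(\ell(S)-v_k-\alpha^{(k)}\log P)^+}-\epsilon.
\end{equation}
For an ordering $\pi$ of the users, let $S_m=\{\pi(1),\dots,\pi(m)\}$. Since $H(W_S)=H(Q_S\mid\Omega)-H(Q_S\mid W_S,\Omega)$, the chain rule gives
\begin{equation}\label{eq:chain}
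n\sum_{k\in S_m}R_k\le\sum_{i=1}^m\av{(\ell(S_{i-1})-v_{\pi(i)})^+}
-\sum_{k\in S_m}\av{(\ell(S_m)-v_k-\alpha^{(k)}\log P)^+}+\epsilon.
\end{equation}

\begin{remark}
For $K=m=2$, inequalities \eqref{eq:cap} and \eqref{eq:chain} bound the sum DoF by one plus the delayed average of either user. This is the one inequality by which the inner and outer regions of \cite{CE} differ. Their inner region is therefore optimal in our model at all qualities, as one expects from \cite{DJ}.
\end{remark}

\subsection{Averaging over the orderings}\label{sec:avg}
Fix $j$. Let $w_m=\min\{1,j/m\}$ for $1\le m\le K$, let $w_{K+1}=0$, and put
\[
\Lambda=\sum_{m=1}^Kw_m=j(1+\Hn_K-\Hn_j).
\]
Multiply \eqref{eq:chain} by $w_m-w_{m+1}$, sum over $m$, and average over $\pi$. For $m=K$, discard the negative sum. The left side becomes $n\Lambda R_\Sigma/K$.

To evaluate the right side, fix $t$, a realization, and a real $r\ge0$. Let $a_{k,m}$ be the fraction of the $m$-sets $S\not\ni k$ that have $\ell_t(S)>r$. Let $b_{k,m}$ be the same fraction among the $m$-sets $S\ni k$. Put
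\[
r_0=v_{k,t},\qquad r_1=r_0+\alpha_t^{(k)}\log P,\qquad r_2=r_0+\beta_t^{(k)}\log P+c.
\]
The quantity $m(w_m-w_{m+1})$ is zero for $m<j$, and equals $w_{m+1}$ for $j\le m<K$. Writing positive parts as integrals over $r$, we obtain
\begin{equation}\label{eq:int}
n\Lambda R_\Sigma\le\sum_t\E\int_0^\infty\sum_k\Psi_k\,dr+\epsilon,
\end{equation}
where
\[
\Psi_k=\mathbf 1_{r\ge r_0}\sum_{m=0}^{K-1}w_{m+1}a_{k,m}
-\mathbf 1_{r\ge r_1}\sum_{m=j}^{K-1}w_{m+1}b_{k,m}
+\sum_{m=1}^{K-1}w_{m+1}(b_{k,m}-a_{k,m}).
\]
We were free to add the last sum, because $\sum_ka_{k,m}=\sum_kb_{k,m}$: both equal $K$ times the fraction among all $m$-sets.

Let $\chi=a_{k,0}=\mathbf 1_{\ell_t(\emptyset)>r}$. Monotonicity of $\ell_t$ gives $a_{k,m}\le a_{k,m-1}$ and $b_{k,m}\le a_{k,m-1}$. There are four cases.
\begin{itemize}
\item If $r<r_0$, then $\Psi_k\le\sum_{m=1}^{K-1}w_{m+1}(a_{k,m-1}-a_{k,m})\le w_2\chi\le\chi$.
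\item If $r_0\le r<r_1$, then $\Psi_k=\chi+\sum_{m=1}^{K-1}w_{m+1}b_{k,m}\le\chi+\Lambda-1$.
\item If $r_1\le r<r_2$, then $\Psi_k=\chi+\sum_{m=1}^{j-1}b_{k,m}\le\chi+j-1$.
\item If $r\ge r_2$, then every $b_{k,m}$ vanishes by \eqref{eq:cap}, and $\Psi_k=\chi$.
\end{itemize}
Consequently
\[
\int_0^\infty\Psi_k\,dr\le\ell_t(\emptyset)+\bigl[(\Lambda-1)\alpha_t^{(k)}+(j-1)(\beta_t^{(k)}-\alpha_t^{(k)})\bigr]\log P+O(1).
\]
Insert this in \eqref{eq:int}, and let $n\to\infty$ and then $P\to\infty$:
\[
\frac{\Lambda\ds}K\le1+(\Lambda-1)\al+(j-1)(\be-\al)=\Lambda\al+j(\be-\al)+1-\be.
\]
This proves Lemma~\ref{lem:outer}.

\section{Appendix - Details of the schemes}\label{sec:details}
We prove Lemma~\ref{lem:transfer}, using $K$ antennas. The construction adapts interference forwarding with backward decoding \cite{CE} and the auxiliary symbols of \cite{KGZE}. Write $L=\log P$.

Fix a large integer $J$, and round every exponent down to the grid $\{0,1/J,\dots,1-1/J\}$. Slots with the same rounded pair $(\alpha,\beta)$ and the same residue modulo $\eta$ form a \emph{class}. Within a class, the delayed estimates of a slot arrive by the next slot.

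\subsection{One slot}
Let $\bs H,\hat{\bs H},\check{\bs H},\ddot{\bs H}$ have the users' vectors as rows. Set $\bs V=\hat{\bs H}^{-1}$ if $\alpha>0$, set $\bs V=\bs I$ otherwise, and let $\bs F=\check{\bs H}\bs V$. In a slot that is not used for mixing, we lower $\beta$ to $\alpha$. Call a slot \emph{good} if each of
\[
\|\bs H\|,\quad\|\bs V\|,\quad\|\bs z\|,\quad P^{\beta/2}\|\ddot{\bs H}\|,\quad P^{\alpha/2}\|\bs F-\bs I\|,\quad\max_k|\bs H_{k1}|^{-1}
\]
is at most $L$ and, when $\beta>\alpha$, so is $\|\bs F^{-1}\|$. These variables are bounded in probability as $P\to\infty$, uniformly in $t$. So the slots are good independently, each with probability $1-o(1)$.

The transmitter sends
\[
\bs x=(c,0,\dots,0)^\T+\bs V\bs\xi,\qquad c\in L^4P^{\beta/2}\Zi,\quad|c|\le\sqrt P/2.
\]
It omits $\bs V\bs\xi$ if $\|\bs V\|>L$ or $\|\bs\xi\|>3KP^{\beta/2}$. As $\beta<1$, the power constraint holds for large $P$. In a good slot, every user decodes the common symbol $c$ by rounding, since the rest of its signal is $O(L^2P^{\beta/2})$. This symbol carries $(1-\beta)L-o(L)$ bits. After removing it, the users hold the respective entries of $\bs F\bs\xi+O(L^2)$.

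Each slot also has a vector $\bs a$ of private symbols, with entries in $L^3\Zi$ of modulus at most $P^{\alpha/2}$. Each entry carries $\alpha L-o(L)$ bits. Without mixing, take $\bs\xi=\bs a$. Since $\bs F\bs a=\bs a+O(L)$, each user decodes its own entry.

\subsection{One mixing}
Take $m$ slots of a class with $\delta=\beta-\alpha>0$, and number them $1,\dots,m$. Split the input $\bs X$ into $\bs X_1,\dots,\bs X_m\in\C^K$. With $\kappa=L^3P^{\alpha/2}$ and $\bs s_1=\bs0$, put
\begin{align*}
\bs\xi_t&=\kappa\bs s_t+\bs X_t+\bs a_t,\\
\bs s_{t+1}&=\operatorname{round}\bigl(\kappa(\bs F_t-\bs I)\bs s_t+\bs F_t\bs X_t\bigr)\in\Zi^K.
\end{align*}
The vector $\bs s_{m+1}$ is broadcast later.

Suppose that the slots are good. Then $\|\kappa(\bs F_t-\bs I)\|\le L^4$, and
\[
(\bs s_2,\dots,\bs s_{m+1})=\bs\Gamma\bs X+L^{O(1)},
\]
where $\bs\Gamma$ is the map given by the recursion without rounding. It depends only on the estimates, and it is block triangular with diagonal blocks $\bs F_t$. Hence $\|\bs\Gamma^{\pm1}\|\le L^{O(1)}$. If $\|\bs X\|\le P^{\delta/2}L^{-C_0}$ for a large constant $C_0$, no $\bs\xi_t$ is omitted, and the users hold the entries of
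\[
\kappa\bs s_t+\bs s_{t+1}+\bs a_t+O(L^2).
\]
Knowing entry $k$ of $\bs s_{t+1}$, user $k$ subtracts it. It then recovers entry $k$ of $\bs s_t$, and next of $\bs a_t$, by rounding. Working backward from $t=m$, it obtains its private symbols and its $m$ entries of $\bs\Gamma\bs X$, the latter with error $L^{O(1)}$. After reordering the coordinates, this is a mixing with small errors.

\subsection{The complete code}
A \emph{run} of an ideal scheme takes place within one class. Draw its data from $L^C\Zi$, with modulus at most $P^{\delta/2}L^{-C}$, and round its broadcast symbols to $\Zi$. If its slots are good, all coefficients and errors are $L^{O(1)}$, with exponents independent of $C$. For large $C$, the mixing inputs therefore obey the bound above, and each user recovers its data by rounding. Each data symbol and each broadcast symbol has $\delta L+o(L)$ bits.

Let $d$ be strictly smaller than the minimum in Lemma~\ref{lem:transfer}. We may assume $d>0$, since the private symbols alone give $K\al$. Choose a scheme with large $m$ whose load, again called $(\mu,\rho)$, is close to the given one. Divide the $n$ slots into $J$ equal frames. As $n\to\infty$, the unrounded exponents of each frame have averages tending to $\al,\be$.

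In each frame except the last, fill a fraction $d\mu/(\be-\al)<1$ of every class with $\delta>0$ by runs. Only a bounded number of slots is lost to incomplete runs. Send the broadcast bits of these runs consecutively in the common symbols of the next frame, after its first $\eta$ slots. Per slot, in units of $L$, and up to errors $O(1/J)+o(1)$:
\begin{itemize}
\item the private symbols carry $K\al$ and the runs carry $d$;
\item the broadcasts, including the vectors $\bs s_{m+1}$, need $d\rho+Kd\mu/m$;
\item the common symbols offer $1-\al-d\mu$.
\end{itemize}
Since $d(\mu+\rho)<1-\al$, the broadcasts fit for large $m$ and $J$. For the load $(0,1)$, use no runs and put data in the common symbols.

A slot belongs to at most one run, and it carries broadcast bits of a bounded number of runs. Thus a bad slot, or a failed run of a randomized scheme, corrupts $O(L)$ message bits. By the law of large numbers, with probability tending to one as $n\to\infty$, the number of wrong bits is at most $nL$ times a factor that vanishes as $P\to\infty$. A binary Gilbert--Varshamov outer code for each user corrects them with no DoF loss. The randomness of the code can then be fixed. Letting $J\to\infty$ and letting $d$ tend to the minimum proves the lemma.

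\section{Appendix - Discussion of the gap between the bounds}

\subsection{Proof of Theorem~\ref{thm:fixed}(a)}\label{sec:ratio}
Write $\theta=\theta_K$. We must show that $\Du\le\theta\Dl$. For an integer $j<K$ and $x\in[j,j+1]$,
\[
K\Bigl(\be-\al+\frac{1-\be}x\Bigr)\ge\Du\Bigl(\Hn_K-\Hn_j+\frac jx\Bigr).
\]
Indeed, this holds at both endpoints by \eqref{eq:Du}, and it is affine in $1/x$. Since $\theta j/x\ge1+\ln(\theta j/x)$, it suffices to prove
\begin{equation}\label{eq:ratio}
\ln(K/j)\le\theta(\Hn_K-\Hn_j)+\ln\theta.
\end{equation}
The numbers $k\ln\frac k{k-1}$ decrease in $k$. Their weighted average $\ln(K/j)/(\Hn_K-\Hn_j)$ over $j<k\le K$ is therefore largest at $j=1$. So \eqref{eq:ratio} follows from its case $j=1$. With $\theta=1+\nu$, that case follows from
\[
(1+\nu)\Hn_K-\ln K\ge1+\nu^2/2.
\]
For $\nu=1/(2\Hn_K)\le1/3$, use $\Hn_K-\ln K>0.57$. For $\nu=1/6$, the left side exceeds $1.04$ at $K=2,3$. It increases from $K=3$ on, since $4\ln\frac43<\frac76$.

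\subsection{Proof of Proposition~\ref{prop:strict}}\label{sec:strict}
Suppose that $\ds=18/11$. By symmetry and time sharing, there are codes with $R_k/\log P\to6/11$ for each $k$, along a sequence $P\to\infty$. Use the variables of Section~\ref{sec:outer}. We divide entropies, mutual informations and brackets by $n\log P$, and omit vanishing terms. Write $\tilde H$ for normalized entropy conditioned on $\Omega$.

The bound for $j=1$ is tight, and in that bound $w_2=1/2$. The first case in Section~\ref{sec:avg} thus forces $\av{\min\{v_k,\ell(\emptyset)\}}=0$, and tightness also forces $\av{\ell(\emptyset)}=1$. The power constraint and Jensen's inequality give $\av{\max\{v_k,\ell(\emptyset)\}}\le1$. Hence $\av{v_k}=0$.

Now \eqref{eq:up} gives $\tilde H(Q_k)\le1$. For $|S|=2$, inequalities \eqref{eq:up} and \eqref{eq:low} give
\[
\tilde H(Q_S)\ge\tfrac{18}{11}-\av{\ell(S)},\qquad\tilde H(Q_S)\ge\tfrac{12}{11}+2\av{\ell(S)},
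\]
so that $\tilde H(Q_S)\ge16/11$.

We build four copies of $\Xi=(W,Q_1,Q_2,Q_3)$, arranged like the quadruples of Katz and Tao \cite{KT}. Let $\Xi^1=\Xi$, and let $\Xi^2$ be a replica given $Q_1$. Put $U=(Q_3^1,Q_2^2)$, and let $(\Xi^3,\Xi^4)$ be a replica of $(\Xi^1,\Xi^2)$ given $U$.

By \eqref{eq:share}, $Q_3^1$ locates $\bs x^1$, and hence $\bs x^2$, to a level of normalized mean at most $5/11$. So \eqref{eq:count} and Lemma~\ref{lem:useful} give $\tilde H(U)\le16/11$. By conditional independence,
\[
\tilde H(Q_1,U)=\tilde H(Q_1,Q_2)+\tilde H(Q_1,Q_3)-\tilde H(Q_1)\ge\tfrac{21}{11}.
\]
Thus $\tilde H(Q_1\mid U)\ge5/11$. Also $\tilde H(Q_2\mid Q_1)\ge5/11$.

Apply the argument for \eqref{eq:up} to the replica pairs $(1,3)$, $(2,4)$ and $(1,2)$, recalling that $Q_1^1=Q_1^2=Q_1$. It shows that the codeword difference of each pair has $\av{\lambda(\bs\Delta)}\ge5/11$. These pairs share $Q_3$, $Q_2$ and $Q_1$, respectively. Lemma~\ref{lem:coll} and \eqref{eq:share} therefore give
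\[
I(W^1,W^2,W^3,W^4;\Omega)\ge\tfrac{15}{11}.
\]

On the other hand, $W_1^1=W_1^2$, $W_1^3=W_1^4$, $W_3^1=W_3^3$ and $W_2^2=W_2^4$. So the four tuples have unconditional entropy at most $8\cdot6/11$. Given $\Omega$, each $W^i$ determines $\Xi^i$ up to level sequences, and therefore
\[
\tilde H(W^1,W^2,W^3,W^4)=2\bigl(2\cdot\tfrac{18}{11}-\tilde H(Q_1)\bigr)-\tilde H(U)\ge\tfrac{34}{11}.
\]
The mutual information is thus at most $14/11$, a contradiction.

\end{document}
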